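\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\diag}{diag}

\title{Hypergeometric Congruences for the HOMFLYPT Polynomial\\ of Knots with Cyclic Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a knot of odd prime period, P.~Traczyk and Y.~Yokota found congruences among the coefficients of the HOMFLYPT polynomial. We extend their criteria to cyclic symmetries of every order $n$, including free ones. Modulo $n$, the lowest coefficient polynomial satisfies the hypergeometric recursion of a torus knot, and up to explicit small factors it determines the higher ones. We also show that a HOMFLYPT polynomial which is not that of a torus knot bounds the order of all such symmetries.
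\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

One of the classical uses of knot polynomials is to decide which symmetries a knot can have. A knot has \emph{period} $n$ if it is invariant under a rotation of order $n$ about a disjoint axis. It has \emph{free period} $n$ if it is invariant under a free action of $\Z/n$ on $S^3$. Murasugi \cite{M1} found the basic restriction that a period imposes on the Alexander polynomial, and Hartley \cite{H} did the same for free periods. Neither test can bound the order of a symmetry when the Alexander polynomial is trivial.

Quantum invariants brought a new series of criteria, beginning with \cite{M2,Pr}; see \cite{CL} for general Lie algebras. Two particularly explicit ones concern the expansion
\[
 P_K(v,z)=P_0(v)+P_2(v)z^2+P_4(v)z^4+\cdots
\]
of the HOMFLYPT polynomial. Let $K$ have odd prime period $p$ and linking number $\lambda$ with the axis. In 1991, Traczyk \cite{T} showed that, modulo $p$, the polynomial $(v^{-1}-v)P_0$ contains only exponents congruent to $\pm\lambda$. In the same year, Yokota \cite{Y} showed that for $2g\le p-3$ the polynomial $P_{2g}$ is congruent to $P_0$ times a constant depending only on $g$, $p$ and $\lambda$.

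For free periods of prime order, Chbili \cite{C1,C2} obtained criteria for $P_0$ and $P_2$ by comparing them with the corresponding polynomials of torus knots. For ordinary periods of prime power order, there are congruences of a different kind for the Jones, Khovanov and $\mathfrak{sl}_N$ invariants \cite{Po,BP,BPY}.

\subsection{The periodicity problem}

These results leave the following question.

\begin{problem}
Let $K$ be invariant under a cyclic group of order $n$ which preserves the orientation of $S^3$ and acts freely on $K$. Which congruences modulo $n$ take the place of those of Traczyk and Yokota?
\end{problem}

To our knowledge, no answer was known for composite moduli, even for $P_0$ and ordinary periods. Nor was one known for the coefficients beyond $P_2$ of a freely periodic knot, even for prime order.

We give one answer for all cases. Such a group preserves a Hopf link. Let $\alpha$ and $\beta$ be the linking numbers of $K$ with its two components, and write
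\[
 (v^{-1}-v)P_K=v^{\alpha\beta-\alpha-\beta}\sum_{j,g}c_{j,g}\,v^{2j}z^{2g}.
\]
We prove that
\[
 (j+1)(\alpha+\beta-j-1)\,c_{j+1,0}+(\alpha-j)(\beta-j)\,c_{j,0}\equiv0\pmod n,
\]
and we give a closed formula for $c_{j,g}$ in terms of $c_{j,0}$. More generally, we determine all linear congruences whose coefficients are polynomials in $\alpha,\beta,j$ and which hold for symmetries of every order. The precise statements are in Section \ref{subsec:main}.

\subsection{Main ideas of the proof}

Changing a whole orbit of crossings at once is the standard method in this subject \cite{M2,Pr,T}, and the use of torus knots as the end point for free periods is due to Chbili \cite{C1}. We combine these with three further steps.

\begin{itemize}
\item For composite $n$, a partial smoothing of an orbit may keep a symmetry of intermediate order $d$, and it cannot be discarded. We show that it either carries a high power of $z$, or consists of one invariant knot together with freely permuted components.

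\item The connected part of the HOMFLYPT polynomial of a link vanishes to high order in $z$. This was predicted in \cite{LMV} and proved by Liu and Peng \cite{LP}. It allows us to replace the freely permuted components by the $d$-th power of a polynomial in $v$.

\item A $d$-th power has derivative zero modulo $d$. It therefore behaves like a constant with respect to any recursion with polynomial coefficients. Hence every such recursion passes from torus knots to symmetric knots.
\end{itemize}

Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:sym} states the results. Section \ref{sec:conn} treats connected invariants. The theorems are proved in Sections \ref{sec:proof1} and \ref{sec:proof2}. Section \ref{sec:end} describes what remains open, and three elementary calculations are placed in the Appendix.

\section{Preliminary}\label{sec:prelim}

\subsection{The HOMFLYPT polynomial}

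All links are oriented. We normalize the HOMFLYPT polynomial by $P_{\mathrm{unknot}}=1$ and
\begin{equation}\label{eq:skein}
 P_{L_+}=v^2P_{L_-}+vz\,P_{L_0}.
\end{equation}
For a link $L$ with $\ell$ components, let $\lk(L)$ be the sum of the linking numbers over unordered pairs of distinct components, and put
\[
 H_L=z^{\ell-1}(v^{-1}-v)P_L .
\]
We use the following standard facts \cite{LM}. The polynomial $H_L$ lies in $v^{\ell}\,\Z[v^{\pm2},z^2]$ and is multiplicative under split union. For a knot, $P_K(1,0)=1$, reversal does not change $P_K$, and the mirror image has polynomial $P_K(v^{-1},z)$.

In particular, for a knot, $H_K$ lies in
\[
 \cA=v\,\Z[v^{\pm2},z^2].
\]
Given $x=(\alpha,\beta)\in\Z^2$, set
\[
 o(x)=\alpha\beta-\alpha-\beta,\qquad J_x=\tfrac12(\alpha-1)(\beta-1)+\Z .
\]
Thus $J_x=\Z$ unless $\alpha$ and $\beta$ are both even. Every $X\in\cA$ has a unique expansion
\begin{equation}\label{eq:coeff}
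 X=v^{o(x)}\sum_{j\in J_x}\sum_{g\ge0}c^x_{j,g}(X)\,v^{2j}z^{2g}.
\end{equation}
When $x$ and $X$ are understood, we write $c_{j,g}$ for these integers and put $c_j(z)=\sum_gc_{j,g}z^{2g}$.

\subsection{Torus knots}

Regard $S^3$ as the unit sphere in $\C^2$, with coordinates $(w_1,w_2)$. For a coprime pair $x=(\alpha,\beta)$, let $T_x$ be the torus knot
\[
 \theta\longmapsto \tfrac1{\sqrt2}\,(e^{i\alpha\theta},e^{i\beta\theta}).
\]
The unknot counts as a torus knot. Put
\[
 z=2\sinh(h/2),\qquad [m]=\frac{\sinh(mh/2)}{\sinh(h/2)},\qquad [m]!=[1][2]\cdots[m].
\]
For coprime $\alpha,\beta\ge1$, the formula of Jones \cite{J}, expanded in powers of $v$ as in \cite{G}, reads
\begin{equation}\label{eq:jones}
 P_{T_x}=v^{(\alpha-1)(\beta-1)}\sum_{k=0}^{\min(\alpha,\beta)-1}
 \frac{(-v^2)^k\,[\alpha+\beta-k-1]!}{[\alpha][\beta]\,[k]!\,[\alpha-k-1]!\,[\beta-k-1]!}.
\end{equation}
In Appendix \ref{app:torus} we convert this into the following form.

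\begin{lemma}\label{lem:torus}
Let $\alpha\ge1$ and let $\beta\in\Z$ be prime to $\alpha$. The coefficients of $H_{T_x}$ with respect to $x=(\alpha,\beta)$ are
\[
 c_j(z)=\frac{(-1)^j}{[j]!\,[\alpha-j]!}\prod_{m=1}^{\alpha-1}[\beta-j+m]\qquad(0\le j\le\alpha),
\]
and $c_j(z)=0$ for all other $j$.
\end{lemma}

The quotient $r(m)=[m]/m$ is a power series in $z^2$ with constant term $1$. Its coefficients are even polynomials in $m$, so it is defined for every $m\in\C$. Summing $\log r(m)$ over $m$ gives a unique series $\rho(m)\in1+z^2\Q[m][[z^2]]$ such that
\[
 \rho(0)=1,\qquad \rho(m)=r(m)\rho(m-1).
\]
For integers $m\ge0$ we have $\rho(m)=[m]!/m!$. Define polynomials $R_g\in\Q[\alpha,\beta,j]$ by
\begin{equation}\label{eq:R}
 R(\alpha,\beta,j)=\frac{\rho(\alpha+\beta-j-1)}{\rho(j)\rho(\alpha-j)\rho(\beta-j)}
 =\sum_{g\ge0}R_g(\alpha,\beta,j)\,z^{2g}.
\end{equation}
For example, $R_0=1$. With $m=\alpha+\beta-2j$,
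\[
 24R_1=\alpha\beta m-\tfrac12(\alpha^2+\beta^2+m^2)+1 .
\]
Let $D_g$ be the least positive integer with $D_gR_g\in\Z[\alpha,\beta,j]$. By Appendix \ref{app:den}, no prime factor of $D_g$ exceeds $2g+1$.

\section{Knots with cyclic symmetry}\label{sec:sym}

\subsection{The type of a symmetry}

\begin{definition}
A knot $K$ is \emph{symmetric of type $(n;\alpha,\beta)$} if the following hold.
\begin{itemize}
\item[(1)] $K$ is invariant under a cyclic group of order $n$ of diagonal unitary matrices, and this group acts freely on $K$.
\item[(2)] The coordinates $w_1$ and $w_2$ do not vanish on $K$, and their winding numbers along $K$ are $\alpha$ and $\beta$.
\end{itemize}
\end{definition}

This covers every smooth action in the Problem. By geometrization such an action is conjugate to a diagonal one, and a small equivariant isotopy moves $K$ off the two coordinate circles.

Cut $K$ into $n$ arcs which are permuted by the group. Along each arc, the arguments of $w_1$ and $w_2$ increase by $2\pi\alpha/n$ and $2\pi\beta/n$. So the group is generated by
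\begin{equation}\label{eq:gen}
 \diag\big(e^{2\pi i\alpha/n},e^{2\pi i\beta/n}\big),
\end{equation}
and $\gcd(\alpha,\beta,n)=1$. The action is a rotation about an axis when $n$ divides $\alpha$ or $\beta$. It is free when $\gcd(\alpha\beta,n)=1$. The knot $T_{(\alpha,\beta)}$ has type $(n;\alpha,\beta)$ for every $n$.

If $\alpha$ and $\beta$ are both even, the index $j$ in \eqref{eq:coeff} is a half-integer. In that case $n$ is odd, and congruences are read in $\Z[\frac12]$.

\subsection{Main results}\label{subsec:main}

\subsubsection{Two theorems that answer the periodicity problem}

A \emph{form of order $g$} is a finite family $Q=(Q_{a,i})$ of polynomials in $\Z[\alpha,\beta,j]$, indexed by $a\in\Z$ and $0\le i\le g$. For $X\in\cA$, $x=(\alpha,\beta)$ and $j\in J_x$, put
\[
 Q^x_j(X)=\sum_{a,i}Q_{a,i}(\alpha,\beta,j)\,c^x_{j+a,i}(X).
\]
We call $Q$ a \emph{torus relation} if $Q^x_j(H_{T_x})=0$ for all coprime pairs $x$ and all $j$.

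Let $\varphi$ be Euler's function. Let $N_g$ be the least common multiple of the prime powers $d$ with $\varphi(d)\le2g$, so that $N_0=1$, $N_1=12$ and $N_2=120$. Set
\[
 n_g=\frac{n}{\gcd(n,N_g)}.
\]

\begin{Theorem}\label{thm:transfer}
For a form $Q$ of order $g$, the following are equivalent.
\begin{itemize}
\item[$(\mathrm{i})$] $Q$ is a torus relation.
\item[$(\mathrm{ii})$] For every symmetric knot $K$, of any type $(n;x)$, and every $j\in J_x$,
\[
 Q^x_j(H_K)\equiv0\pmod{n_g}.
\]
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{thm:explicit}
Let $K$ be symmetric of type $(n;\alpha,\beta)$, and let $c_{j,g}$ be the coefficients of $H_K$ with respect to $(\alpha,\beta)$. Then, for all $j$ and $g$,
\begin{align}
 (j+1)(\alpha+\beta-j-1)\,c_{j+1,0}+(\alpha-j)(\beta-j)\,c_{j,0}&\equiv0\pmod n,\label{eq:A}\\
 D_g\,c_{j,g}-(D_gR_g)(\alpha,\beta,j)\,c_{j,0}&\equiv0\pmod{n_g}.\label{eq:B}
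\end{align}
In particular, if every prime factor of $n$ exceeds $2g+1$, then
\[
 c_{j,g}\equiv R_g(\alpha,\beta,j)\,c_{j,0}\pmod n .
\]
\end{Theorem}

\subsubsection{Applications to knot theory}

For ordinary periods the recursion \eqref{eq:A} can be summed.

\begin{corollary}\label{cor:period}
Let $K$ have period $n$, and linking number $\lambda$ with the axis. If $(v^{-1}-v)P_0=\sum_ea_ev^e$, then
\[
 \frac{e^2-\lambda^2}{4}\,a_e\equiv0\pmod n\qquad\text{for every odd }e .
\]
\end{corollary}

\begin{proof}
Let the group rotate $w_1$ and fix $w_2$. An equivariant isotopy in the complement of the axis moves $K$ into $\operatorname{Re}w_2>0$, so $K$ has type $(n;\lambda,0)$. By \eqref{eq:A}, the residue of $j(\lambda-j)c_{j,0}$ is independent of $j$. It vanishes for large $j$, and $e=2j-\lambda$.
\end{proof}

For an odd prime $n=p$ this is Traczyk's criterion. Only $j\equiv0$ and $j\equiv\lambda$ survive, and
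\[
 R(\lambda,0,0)=R(\lambda,0,\lambda)=\lambda/[\lambda].
\]
So \eqref{eq:B} reduces to Yokota's criterion.

Flapan \cite{F} proved by three-manifold methods that only torus knots have cyclic symmetries of infinitely many orders. Our congruences recover this finiteness whenever the HOMFLYPT polynomial is able to detect it.

\begin{Theorem}\label{thm:bound}
Let $P$ be the HOMFLYPT polynomial of a knot, and suppose that no torus knot has polynomial $P$. Then one can compute from $P$ a positive integer $N(P)$ such that $n$ divides $N(P)$ for every symmetric knot of type $(n;\alpha,\beta)$ with polynomial $P$.
\end{Theorem}

\section{Connected invariants of links}\label{sec:conn}

\subsection{Order of vanishing}

Put $W(L)=v^{-2\lk(L)}z^{-\ell}H_L$. For a set $B$ of components of $L$, let $L_B$ be the corresponding sublink. Define $F(L)$ by either of the equivalent formulas
\begin{equation}\label{eq:cumulant}
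 W(L)=\sum_\pi\prod_{B\in\pi}F(L_B),\qquad
 F(L)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}W(L_B).
\end{equation}
Here $\pi$ runs over the set partitions of the components, and $|\pi|$ is the number of blocks. The next lemma and its proof come from \cite{LP}. We include the argument because we need integer coefficients.

\begin{lemma}\label{lem:order}
If $L$ has $\ell$ components, then $f(L):=z^{2-\ell}F(L)$ lies in $\Z[v^{\pm1},z^2]$.
\end{lemma}

\begin{proof}
For a knot, $f(K)=H_K$. Let $\ell\ge2$, and consider a crossing between two distinct components whose linking number in $L_+$ is $m$. By \eqref{eq:skein},
\[
 W(L_+)-W(L_-)=v^{1-2m}z\,W(L_0).
\]
The same identity holds for each sublink containing both components, and the other sublinks are unchanged. The second formula in \eqref{eq:cumulant} therefore gives
\[
 F(L_+)-F(L_-)=v^{1-2m}z\,F(L_0),
\]
that is, $f(L_+)-f(L_-)=v^{1-2m}f(L_0)$. Finitely many such changes split off one component. On a split link $F$ vanishes, because $W$ is multiplicative. Induction on $\ell$ finishes the proof.
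\end{proof}

The first formula in \eqref{eq:cumulant} now becomes
\begin{equation}\label{eq:expand}
 H_L=v^{2\lk(L)}\sum_\pi z^{2(\ell-|\pi|)}\prod_{B\in\pi}f(L_B).
\end{equation}

\subsection{Freely permuted components}

Fix a prime $p$. For a power $n$ of $p$, define an ideal of $\Z[v^{\pm1},z]$ by
\[
 I_n=\Big(n,\ \ \frac nd\,z^{\varphi(d)}\ :\ d\mid n,\ d>1\Big).
\]
Note that $(n/d)I_d\subset I_n$ whenever $d\mid n$.

\begin{lemma}\label{lem:factor}
Let $d>1$ be a power of $p$. Let a cyclic group of order $d$ act on $(S^3,L)$, preserving both orientations. Suppose that one component $K_0$ is invariant, and that the others form free orbits with representatives $K_1,\dots,K_k$. Then there is $G\in\Z[v^{\pm2}]$ such that
\[
 H_L\equiv v^{2\lk(L)+kd}\,G^d\,H_{K_0}\pmod{I_d}.
\]
\end{lemma}

\begin{proof}
Partitions in the same orbit give equal terms in \eqref{eq:expand}. Suppose that $\pi$ has a block with at least two elements, and let $d'$ be the order of the stabilizer of $\pi$. That block contains a component other than $K_0$. The $d'$ distinct translates of this component under the stabilizer all lie in blocks of size at least two. Hence $2(\ell-|\pi|)\ge d'$. The orbit of $\pi$ thus contributes a multiple of $(d/d')z^{d'}$, which lies in $I_d$.

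The partition into singletons contributes $v^{2\lk(L)}Y^dH_{K_0}$, where $Y=H_{K_1}\cdots H_{K_k}$. Write $Y=v^kG+z^2Y'$ with $G\in\Z[v^{\pm2}]$. For $1\le m\le d$, the integer $\binom dm$ is divisible by $d/\gcd(d,m)$, so $\binom dmz^{2m}\in I_d$. Therefore $Y^d\equiv v^{kd}G^d$ modulo $I_d$.
\end{proof}

\section{Proof of Theorem \ref{thm:transfer}}\label{sec:proof1}

Until the end of Section \ref{subsec:induction}, $n>1$ is a power of the prime $p$. We write $\Z_{(p)}$ for the ring of rational numbers with denominator prime to $p$.

\subsection{A group generated by torus knots}

\begin{definition}
Let $d>1$ be a power of $p$, and let $x,x'\in\Z^2$ satisfy $x\equiv x'\pmod d$. A \emph{$d$-multiplier from $x'$ to $x$} is a polynomial $U=v^tG^d$, where $G\in\Z[v^{\pm2}]$, the integer $t$ is even, and
\begin{equation}\label{eq:mult}
 t+o(x')-o(x)\in2d\,\Z_{(p)}.
\end{equation}
Let $\cM_n(x)$ be the additive subgroup of $\cA$ generated by $\cA\cap I_n$ and by the elements
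\begin{equation}\label{eq:generator}
 \frac nd\,U\,H_{T_{x'}},
\end{equation}
where $1<d\mid n$, the pair $x'$ is coprime, and $U$ is a $d$-multiplier from $x'$ to $x$.
\end{definition}

\begin{lemma}\label{lem:closure}
If $1<d\mid n$ and $U$ is a $d$-multiplier from $x'$ to $x$, then
\[
 \frac nd\,U\,\cM_d(x')\subset\cM_n(x).
\]
In particular, $v^{\pm2n}\cM_n(x)=\cM_n(x)$. If $p\nmid\alpha$, then $\cM_n(\alpha,\beta)$ does not change when a multiple of $n$ is added to $\beta$.
\end{lemma}

\begin{proof}
For $1<d'\mid d$, a $d$-multiplier is also a $d'$-multiplier. The product of $d'$-multipliers from $x''$ to $x'$ and from $x'$ to $x$ is one from $x''$ to $x$. Together with $(n/d)I_d\subset I_n$, this gives the inclusion.

The polynomials $(v^{\pm2})^n$ are $n$-multipliers from $x$ to $x$. Finally,
\[
 o(\alpha,\beta+n)-o(\alpha,\beta)=n(\alpha-1),
\]
which lies in $2n\Z_{(p)}$ when $p\nmid\alpha$. So $1$ is an $n$-multiplier between these two pairs in both directions.
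\end{proof}

The main step of the paper is the following.

\begin{proposition}\label{prop:main}
If $K$ is symmetric of type $(n;x)$, then $H_K\in\cM_n(x)$.
\end{proposition}

\begin{remark}
For an odd prime $n=p$, it follows that, modulo $(p,z^{p-1})$, the polynomial $P_K$ is a linear combination over $\mathbb F_p[v^{\pm2p}]$ of the polynomials $P_{T_{x'}}$ with $x'\equiv x\pmod p$. Thus a comparison with torus knots, as in \cite{C1,C2}, holds for all of $P_0,P_2,\dots,P_{p-3}$, with one common set of coefficients.
\end{remark}

\subsection{Invariant diagrams}

Let $x=(\alpha,\beta)$. Exchanging $w_1$ and $w_2$ preserves the orientation of $S^3$, and the definition of $\cM_n$ is symmetric in $\alpha$ and $\beta$. So we may assume $p\nmid\alpha$. Choose $s\in\Z$ with $s\alpha\equiv\beta\pmod n$. By \eqref{eq:gen}, the symmetry group is $\Gamma_n$, where for $d\mid n$ we put
\[
 \Gamma_d=\{\diag(\xi,\xi^s):\ \xi^d=1\}.
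\]
On the open solid torus $V=\{w_1\ne0\}\subset S^3$, use the coordinates
\[
 \theta=\arg w_1\in S^1,\qquad w=e^{-is\theta}w_2/|w_1|\in\C .
\]
The group $\Gamma_n$ translates $\theta$ and fixes $w$. We draw diagrams on the annulus with coordinates $(\theta,\operatorname{Re}w)$, and use $\operatorname{Im}w$ as the height. A diagram of $K/\Gamma_n$ on the quotient annulus lifts to an invariant diagram of $K$. The crossings of this diagram fall into free orbits, and the sign is constant on each orbit.

For a link $L\subset V$, let $\alpha(L)$ be the total winding number of $w_1$, and put
\[
 x(L)=\big(\alpha(L),\,s\,\alpha(L)\big).
\]
By Lemma \ref{lem:closure}, Proposition \ref{prop:main} follows from the next statement.
\begin{equation}\label{eq:claim}
 \text{If $K\subset V$ is a $\Gamma_n$-invariant knot and $p\nmid\alpha(K)$, then } H_K\in\cM_n(x(K)).
\end{equation}

\subsection{Smoothing part of an orbit}

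Take an invariant diagram of a knot as in \eqref{eq:claim}, with winding number $\alpha$, and an orbit $O$ of crossings. Let $K_+$ and $K_-$ be the knots obtained by making all crossings of $O$ positive and negative, respectively. For $S\subset O$, let $L_S$ be obtained from $K_-$ by smoothing the crossings in $S$. All these links have winding number $\alpha$.

Let $\ell(S)$ be the number of components of $L_S$, and put $b(S)=|S|+1-\ell(S)$. A smoothing changes the number of components by one, so $b(S)$ is even and nonnegative. Applying \eqref{eq:skein} at every crossing of $O$ gives
\begin{equation}\label{eq:orbit}
 H_{K_+}=v^{2n}H_{K_-}+\sum_{\emptyset\ne S\subset O}v^{2n-|S|}z^{b(S)}H_{L_S}.
\end{equation}
Each term lies in $\cA$.

\begin{lemma}\label{lem:tree}
Suppose that $S$ has stabilizer $\Gamma_d$ with $d>1$, and that $b(S)<\varphi(d)$. Then $b(S)=0$. Moreover, $L_S$ consists of one $\Gamma_d$-invariant component $K_0$ and $k=|S|/d$ free orbits of components.
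\end{lemma}

\begin{proof}
Components in the same orbit have the same winding number. If no component were invariant, every orbit would have size divisible by $p$, and $p$ would divide $\alpha$. So there is an invariant component $K_0$. Let the remaining components form $k$ orbits, with stabilizers of orders $d_1,\dots,d_k$.

Form the graph whose vertices are the components of $L_S$ and whose edges are the smoothed crossings. It is connected, because $K_-$ is a knot. Its quotient by $\Gamma_d$ is connected too, and has $k+1$ vertices and $|S|/d$ edges. Hence $|S|/d\ge k$. Now
\[
 b(S)=d\Big(\frac{|S|}d-k\Big)+\sum_{i=1}^kd\Big(1-\frac1{d_i}\Big).
\]
Each summand is either zero or at least $d(1-1/p)=\varphi(d)$. So all of them vanish.
\end{proof}

\begin{lemma}\label{lem:link}
Under the hypotheses of Lemma \ref{lem:tree}, the monomial $v^{2n+2\lk(L_S)}$ is a $d$-multiplier from $x(K_0)$ to $x(L_S)$.
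\end{lemma}

\begin{proof}
Let $K_1,\dots,K_k$ represent the free orbits. Put $\alpha_0=\alpha(K_0)$ and $A=\sum_{i=1}^k\alpha(K_i)$. Then $\alpha=\alpha_0+dA$, so the two pairs are congruent modulo $d$, and
\begin{equation}\label{eq:offset}
 o(x(L_S))-o(x(K_0))=dA\,\big(s(\alpha+\alpha_0)-s-1\big).
\end{equation}
If $p$ is odd, $\Gamma_d$ acts freely on unordered pairs of distinct components. Then $d$ divides $\lk(L_S)$, and \eqref{eq:mult} holds.

Let $p=2$, and let $\iota$ be the involution in $\Gamma_d$. The pairs with nontrivial stabilizer are those of the form $\{C,\iota C\}$, and each free orbit contains $d/2$ of them. By Lemma \ref{lem:parity} in the Appendix,
\[
 2\lk(L_S)\equiv d\sum_{i=1}^k\lk(K_i,\iota K_i)\equiv dA(s+1)\pmod{2d}.
\]
Since $\alpha+\alpha_0$ is even, this agrees with \eqref{eq:offset} modulo $2d$.
\end{proof}

\subsection{Induction procedure}\label{subsec:induction}

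\begin{proof}[Proof of Proposition \ref{prop:main}]
We prove \eqref{eq:claim} by induction, first on $n$ and then on the number of crossings of an invariant diagram. Write $x=x(K)$.

Group the sum in \eqref{eq:orbit} into $\Gamma_n$-orbits of subsets. If $S$ has stabilizer $\Gamma_d$, its orbit contributes
\[
 E_S=\frac nd\,v^{2n-|S|}z^{b(S)}H_{L_S}.
\]
If $d=1$ or $b(S)\ge\varphi(d)$, then $E_S\in I_n$. Otherwise Lemmas \ref{lem:tree} and \ref{lem:factor} give
\[
 E_S\equiv\frac nd\,v^{2n+2\lk(L_S)}G^d\,H_{K_0}\pmod{I_n}.
\]
Here $p\nmid\alpha(K_0)$, since $\alpha(K_0)\equiv\alpha\pmod d$. Either $d<n$, or $d=n$ and $K_0$ has an invariant diagram with fewer crossings. In both cases $H_{K_0}\in\cM_d(x(K_0))$ by induction. Lemmas \ref{lem:link} and \ref{lem:closure} now give $E_S\in\cM_n(x)$. Consequently
\[
 H_{K_+}-v^{2n}H_{K_-}\in\cM_n(x).
\]
By Lemma \ref{lem:closure}, membership in $\cM_n(x)$ is therefore unaffected by changing a crossing of the quotient diagram.

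It remains to check one choice of crossings. We use the usual descending diagram in an annulus, as in \cite{HK}. We may assume that $\operatorname{Re}w$ has a unique maximum on the quotient diagram. Take that point as base point, and choose the crossings so that the diagram descends from it.

The quotient knot then consists of an arc of decreasing height and a vertical segment over the base point. Move the arc horizontally, keeping its ends fixed and the rest of it in the region where $\operatorname{Re}w$ is less than the maximum. This creates no self-intersections, and it turns the arc into a helix with $|\alpha|$ turns. The result is the closure of the braid $\sigma_1\cdots\sigma_{|\alpha|-1}$ or of its mirror image, so it is isotopic to a curve on the torus $|w|=1$.

Lifting the isotopy, we see that the knot upstairs is a $\Gamma_n$-invariant torus knot $T_{(\alpha,\beta')}$. By \eqref{eq:gen}, $\beta'\equiv s\alpha\pmod n$. Its polynomial lies in $\cM_n(\alpha,\beta')$ by definition, and this group equals $\cM_n(x)$ by Lemma \ref{lem:closure}.
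\end{proof}

\subsection{Transfer of relations}

We now prove Theorem \ref{thm:transfer}. Assume (ii). The knot $T_x$ has type $(n;x)$ for every $n$, and $n_g$ is unbounded. So $Q^x_j(H_{T_x})=0$, which is (i).

Assume (i). A knot of type $(n;x)$ also has type $(d;x)$ for every divisor $d$ of $n$. We may therefore suppose that $n$ is a power of a prime $p$, and work in $\Z_{(p)}$. By Proposition \ref{prop:main}, it suffices to evaluate $Q^x_j$ on the generators of $\cM_n(x)$.

Let $X\in\cA\cap I_n$ and $i\le g$. Each coefficient $c^x_{j,i}(X)$ is an integer combination of $n$ and of the numbers $n/d$ with $\varphi(d)\le2g$. All of these are divisible by $n_g$, so $Q^x_j(X)\equiv0\pmod{n_g}$.

Next take a generator \eqref{eq:generator}, with $U=v^tG^d$. Write $G^d=\sum_mu_mv^{2m}$. Differentiation with respect to $v^2$ shows that
\begin{equation}\label{eq:const}
 m\,u_m\equiv0\pmod d\qquad\text{for all }m .
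\end{equation}
Put $\tau=\frac12(t+o(x')-o(x))$, which lies in $d\Z_{(p)}$ by \eqref{eq:mult}. Comparing exponents of $v$ gives
\[
 c^x_{j,i}(UH_{T_{x'}})=\sum_mu_m\,c^{x'}_{j-\tau-m,\,i}(H_{T_{x'}}).
\]
Since $x\equiv x'$ and $\tau\equiv0$ modulo $d$, the congruence \eqref{eq:const} implies
\[
 u_m\,Q_{a,i}(x,j)\equiv u_m\,Q_{a,i}(x',j-\tau-m)\pmod d .
\]
Therefore
\[
 Q^x_j(UH_{T_{x'}})\equiv\sum_mu_m\,Q^{x'}_{j-\tau-m}(H_{T_{x'}})=0\pmod d .
\]
After multiplication by $n/d$ this vanishes modulo $n$. Theorem \ref{thm:transfer} follows. \qed

\section{Proof of Theorems \ref{thm:explicit} and \ref{thm:bound}}\label{sec:proof2}

\subsection{The two basic relations}

Consider the equations
\begin{align}
 &(j+1)(\alpha+\beta-j-1)\,c_{j+1}(0)+(\alpha-j)(\beta-j)\,c_j(0)=0,\label{eq:A0}\\
 &c_j(z)=R(\alpha,\beta,j)\,c_j(0).\label{eq:B0}
\end{align}
Here $c_j(z)$ is the coefficient of $v^{o(x)+2j}$ in a given $X\in\cA$. These equations make sense for any $x=(\alpha,\beta)\in\C^2$, with $j$ running over the numbers for which $o(x)+2j$ is an odd integer.

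\begin{lemma}\label{lem:symm}
For fixed $X$, each of the systems \eqref{eq:A0} and \eqref{eq:B0} is unchanged when $(\alpha,\beta)$ is replaced by $(\beta,\alpha)$ or by $(-\alpha,-\beta)$.
\end{lemma}

\begin{proof}
The first symmetry is visible. Under the second, the index of a given power of $v$ changes from $j$ to $j-\alpha-\beta$. This exchanges $\alpha-j$ with $\beta-j$, and it preserves the product $(j+1)(\alpha+\beta-j-1)$.

Since $r$ is even, $\rho(m)\rho(-1-m)$ is invariant under $m\mapsto m-1$. Its coefficients are polynomials in $m$, so it is independent of $m$. Hence
\[
 \frac{\rho(-j-1)}{\rho(j-\alpha-\beta)}=\frac{\rho(\alpha+\beta-j-1)}{\rho(j)},
\]
and $R$ is preserved as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
By Theorem \ref{thm:transfer}, it suffices to verify \eqref{eq:A0} and \eqref{eq:B0} for $X=H_{T_x}$. By Lemma \ref{lem:symm} we may take $\alpha\ge1$, and use Lemma \ref{lem:torus}.

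For $0\le j\le\alpha-1$, the two terms of \eqref{eq:A0} are, with opposite signs,
\[
 \frac1{j!\,(\alpha-j-1)!}\prod_{m=0}^{\alpha-1}(\beta-j+m).
\]
For all other $j$ both terms vanish. To obtain \eqref{eq:B0}, substitute $[m]=m\,r(m)$ in Lemma \ref{lem:torus} and use
\[
 \prod_{m=1}^{\alpha-1}r(\beta-j+m)=\frac{\rho(\alpha+\beta-j-1)}{\rho(\beta-j)}.
\]
For the last assertion, note that no prime greater than $2g+1$ divides $N_gD_g$.
\end{proof}

\subsection{Exact solutions}

\begin{lemma}\label{lem:rigid}
Let $K$ be a knot. If $H_K$ satisfies \eqref{eq:A0} and \eqref{eq:B0} for some $(\alpha,\beta)\in\C^2$, then $P_K$ is the polynomial of a torus knot.
\end{lemma}

\begin{proof}
The polynomial $H_K(v,0)$ is nonzero and vanishes at $v=1$, so it has at least two terms. Let $j_-$ and $j_+$ be the indices of its lowest and highest terms. Equation \eqref{eq:A0} at $j_--1$ and at $j_+$ gives
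\[
 j_-(\alpha+\beta-j_-)=0,\qquad(\alpha-j_+)(\beta-j_+)=0 .
\]
By Lemma \ref{lem:symm} we may assume that $j_-=0$, and then that $j_+=\alpha$. So $\alpha$ is a positive integer. By \eqref{eq:B0}, $c_j(z)=0$ outside the range $0\le j\le\alpha$.

If $\alpha=1$, then $o(x)=-1$ and $R(1,\beta,0)=R(1,\beta,1)=1$. Hence $P_K=1$.

Let $\alpha\ge2$. Put $S_m(h)=\sinh(mh/2)/m$, with $S_0(h)=h/2$. Equation \eqref{eq:B0} at $j=0$ reads
\[
 \frac{c_0(z)}{c_0(0)}=\frac{S_{\beta+1}(h)\cdots S_{\beta+\alpha-1}(h)}{S_2(h)\cdots S_\alpha(h)}.
\]
The left side is an entire function of $h$. At $h=2\pi i$ the denominator has a zero of order $\alpha-1$. Each $S_m$ has only simple zeros, so every factor of the numerator vanishes there. Thus $\beta+1,\dots,\beta+\alpha-1$ are nonzero integers.

Suppose that a prime $p$ divides both $\alpha$ and $\beta$. At $h=2\pi i/p$ the denominator would vanish to order $\alpha/p$, and the numerator only to order $\alpha/p-1$. So $\alpha$ and $\beta$ are coprime, and in particular $\beta\ne0$.

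It follows that $(j+1)(\alpha+\beta-j-1)\ne0$ for $0\le j\le\alpha-1$. Hence \eqref{eq:A0} and \eqref{eq:B0} determine every $c_j(z)$ from $c_0(0)$. The polynomial $H_{T_x}$ is a nonzero solution supported in the same range, so $H_K$ is a constant multiple of it. The normalization $P(1,0)=1$ shows that the constant is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Take the left sides of \eqref{eq:A} and \eqref{eq:B}, with the coefficients of $(v^{-1}-v)P$. For each odd $e$, substitute $j=\frac12(e-\alpha\beta+\alpha+\beta)$, and clear denominators with a power of $2$. This gives a countable family of polynomials in $\Z[\alpha,\beta]$.

By Lemma \ref{lem:rigid}, they have no common complex zero. By the Nullstellensatz, some finite $\Z[\alpha,\beta]$-linear combination of them is a positive integer $N$. Such a combination can be found by enumeration. Let $g$ be the largest order that occurs in it.

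If a knot with polynomial $P$ has type $(n;\alpha,\beta)$, then Theorem \ref{thm:explicit} gives $n_g\mid N$. So we may take $N(P)=NN_g$.
\end{proof}

\begin{example}
Let $K$ be the untwisted Whitehead double, with positive clasp, of the positive trefoil. Its Alexander polynomial is $1$, so Hartley's test gives no information. Resolving the clasp and applying \eqref{eq:expand}, we find
\begin{align*}
 H_K(v,0)&=v^2(v^{-1}-v)+v(2v-3v^3+v^5)^2\\
 &=v+3v^3-12v^5+13v^7-6v^9+v^{11}.
\end{align*}
Suppose that $K$ has type $(p;\alpha,\beta)$ for an odd prime $p$, and work modulo $p$. As in Lemma \ref{lem:rigid}, the two extreme instances of \eqref{eq:A} allow us to assume that $v^1$ has index $0$ and that $\alpha\equiv5$. The first condition says $(\alpha-1)(\beta-1)\equiv2$, so $\beta\equiv3/2$. The instance $j=0$ now reads
\[
 0\equiv3(\alpha+\beta-1)+\alpha\beta\equiv24 .
\]
Thus $P_0$ alone excludes every period and every free period of prime order $p\ge5$.
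\end{example}

\section{Concluding Remarks and Future Research}\label{sec:end}

\subsection{The realization problem}

Theorem \ref{thm:transfer} is complete for congruences given by a fixed form and valid for all $n$. It does not characterize the polynomials of symmetric knots of one fixed order. For a prime power $n$, it says nothing about $P_{2g}$ once $2g\ge\varphi(n)$. We also do not determine which solutions of \eqref{eq:A} come from symmetric knots.

\subsection{Other related problems}

It is natural to look for a version of Theorem \ref{thm:transfer} for the Kauffman polynomial and for colored invariants. For the Kauffman polynomial, an unoriented smoothing does not preserve the winding number, so the invariant component in Lemma \ref{lem:tree} need not exist. For colored invariants, cabling produces links with several invariant components, and the group $\cM_n(x)$ would need further generators.

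\appendix

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:torus}}\label{app:torus}

Let $\beta\ge1$. Multiply \eqref{eq:jones} by $v^{-1}-v$. For $0\le j\le\min(\alpha,\beta)$ this gives
\[
 c_j(z)=\frac{(-1)^j[\alpha+\beta-j-1]!}{[j]!\,[\alpha-j]!\,[\beta-j]!}\cdot
 \frac{[\alpha-j][\beta-j]+[j][\alpha+\beta-j]}{[\alpha][\beta]},
\]
and the other coefficients vanish. The second fraction equals $1$, by the product formula for $\sinh$. The first is the expression in the lemma. For $\beta<j\le\alpha$, that expression contains the factor $[0]$, as required.

If $\beta=0$, then $\alpha=1$ and the formula gives $v^{-1}-v$. If $\beta=-b<0$, then
\[
 H_{T_x}(v,z)=-H_{T_{(\alpha,b)}}(v^{-1},z),
\]
and the index $j$ corresponds to the index $\alpha-j$ for $(\alpha,b)$. So, for $0\le j\le\alpha$,
\[
 c_j(z)=\frac{(-1)^{\alpha-j+1}}{[j]!\,[\alpha-j]!}\prod_{m=1}^{\alpha-1}[b-\alpha+j+m].
\]
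Replace $m$ by $\alpha-m$ and use $[b+j-m]=-[\beta-j+m]$. \qed

\subsection{Denominators of $R_g$}\label{app:den}

Let $g\ge1$ and let $p>2g+1$ be prime. Modulo terms of degree greater than $2g$, the series
\[
 \frac{\sinh(mh/2)}{mh/2}=\sum_{k\ge0}\frac{(mh/2)^{2k}}{(2k+1)!}
\]
has coefficients in $\Z_{(p)}[m]$. To the same order, the change of variable between $h^2$ and $z^2$ is defined over $\Z_{(p)}$. The logarithm and the exponential require division only by integers at most $g$.

Hence, for $i\le g$, the coefficient of $z^{2i}$ in $\log r(m)$ lies in $\Z_{(p)}[m]$ and has degree at most $2g$. It is a $\Z_{(p)}$-combination of the $\binom mk$ with $k\le2g$. Summation over $m$ introduces only denominators dividing $(2g+1)!$. So $\rho$, and with it $R$, is $p$-integral through order $z^{2g}$. Therefore $p\nmid D_g$.

\subsection{A linking number modulo two}

\begin{lemma}\label{lem:parity}
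Let $\iota=\diag(-1,(-1)^s)$, and let $C\subset V$ be a knot disjoint from $\iota C$. Then
\[
 \lk(C,\iota C)\equiv(s+1)\,\alpha(C)\pmod2 .
\]
\end{lemma}

\begin{proof}
The involution acts freely on $V$. During a generic homotopy of $C$ in $V$, its intersections with $\iota C$ therefore occur in pairs $\{y,\iota y\}$. So the parity of $\lk(C,\iota C)$ depends only on $\alpha(C)$.

Let $C_1=T_{(1,0)}$ if $s$ is odd, and $C_1=T_{(1,1)}$ if $s$ is even. Then $\iota C_1$ is a disjoint parallel copy of $C_1$ on the same torus. Their linking number is $0$ in the first case and $1$ in the second. Move $C$ into a thin neighborhood of $C_1$. Then
\[
 \lk(C,\iota C)=\alpha(C)^2\lk(C_1,\iota C_1),
\]
which has the stated parity.
\end{proof}

\begin{thebibliography}{LMV}

\bibitem[BP]{BP} M.~Borodzik and W.~Politarczyk, \emph{Khovanov homology and periodic links}, Indiana Univ. Math. J. 70 (2021).

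\bibitem[BPY]{BPY} M.~Borodzik, W.~Politarczyk and R.~Yozgyur, \emph{Khovanov--Rozansky $\mathfrak{sl}_N$-homology for periodic links}, preprint, 2023.

\bibitem[C1]{C1} N.~Chbili, \emph{Le polyn\^ome de HOMFLY des n{\oe}uds librement p\'eriodiques}, C. R. Acad. Sci. Paris S\'er. I Math. 325 (1997).

\bibitem[C2]{C2} N.~Chbili, \emph{A new criterion for knots with free periods}, Ann. Fac. Sci. Toulouse Math. 12 (2003).

\bibitem[CL]{CL} Q.~Chen and T.~Le, \emph{Quantum invariants of periodic links and periodic 3-manifolds}, Fund. Math. 184 (2004).

\bibitem[F]{F} E.~Flapan, \emph{Infinitely periodic knots}, Canad. J. Math. 37 (1985).

\bibitem[G]{G} E.~Gorsky, \emph{$q,t$-Catalan numbers and knot homology}, Contemp. Math. 566 (2012).

\bibitem[H]{H} R.~Hartley, \emph{Knots with free period}, Canad. J. Math. 33 (1981).

\bibitem[HK]{HK} J.~Hoste and M.~Kidwell, \emph{Dichromatic link invariants}, Trans. Amer. Math. Soc. 321 (1990).

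\bibitem[J]{J} V.~F.~R.~Jones, \emph{Hecke algebra representations of braid groups and link polynomials}, Ann. of Math. 126 (1987).

\bibitem[LM]{LM} W.~B.~R.~Lickorish and K.~Millett, \emph{A polynomial invariant of oriented links}, Topology 26 (1987).

\bibitem[LMV]{LMV} J.~M.~F.~Labastida, M.~Mari\~no and C.~Vafa, \emph{Knots, links and branes at large $N$}, J. High Energy Phys. 11 (2000), 007.

\bibitem[LP]{LP} K.~Liu and P.~Peng, \emph{Proof of the Labastida--Mari\~no--Ooguri--Vafa conjecture}, J. Differential Geom. 85 (2010).

\bibitem[M1]{M1} K.~Murasugi, \emph{On periodic knots}, Comment. Math. Helv. 46 (1971).

\bibitem[M2]{M2} K.~Murasugi, \emph{Jones polynomials of periodic links}, Pacific J. Math. 131 (1988).

\bibitem[Po]{Po} W.~Politarczyk, \emph{Equivariant Jones polynomials of periodic links}, J. Knot Theory Ramifications 26 (2017).

\bibitem[Pr]{Pr} J.~H.~Przytycki, \emph{On Murasugi's and Traczyk's criteria for periodic links}, Math. Ann. 283 (1989).

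\bibitem[T]{T} P.~Traczyk, \emph{Periodic knots and the skein polynomial}, Invent. Math. 106 (1991).

\bibitem[Y]{Y} Y.~Yokota, \emph{The skein polynomial of periodic knots}, Math. Ann. 291 (1991).

\end{thebibliography}

\end{document}
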